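\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\bl}{\mathrm{b}}
\newcommand{\wh}{\mathrm{w}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{P\'olya urns via one-step comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the limit theorems of Knape and Neininger for
balanced P\'olya urns, in the metrics in which they were stated. For
the non-normal and the periodic laws, each ball is marked with a copy
of the solution of the limit equations and given a Dirichlet weight.
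The distribution of the weighted sum of the marks is not changed by a
draw, and Chebyshev-type second moment bounds then couple the urn to
its limit. The normal laws follow from a Taylor expansion of a single
draw. No tree decomposition, no martingale limit theorem and no prior
expansion of means or variances is needed.
\end{abstract}

\noindent
\textbf{MSC2010:} 60C05, 60F05, 60J05.

\section{Introduction}
The subject of this paper is a simpler proof of the limit theorems for
P\'olya urns in Knape and Neininger \cite{KN}. An urn holds balls of
finitely many colors. At each step a uniformly chosen ball is replaced
by $K\ge2$ balls, according to a rule that depends on its color. After
$n$ steps, the number of balls of a given color fluctuates around its
linear drift in one of three ways. The fluctuations are normal, or
they are of order $n^\lambda$ with $\lambda>1/2$ and have a non-normal
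limit, or they are of that order and periodic in $\log n$. In
\cite{KN} this is established for two-color urns with deterministic
and with random replacements and for cyclic urns. The non-normal and
periodic laws are identified there by distributional fixed-point
equations with Dirichlet coefficients.

Several routes to such results are known: moments \cite{BP},
embedding into continuous time \cite{AK,Ja04}, and discrete time
martingales \cite{Go,Pou}. The proof in \cite{KN} decomposes an
associated tree at its root and analyzes the resulting recurrences by
the contraction method, with expansions of means and variances as
input. The shortest earlier route we know to the non-normal laws is
that of Chauvin, Mailler and Pouyanne \cite{CMP}, extended to more
colors in \cite{Ma}. It takes a martingale limit, decomposes the tree,
and uses the limit theorem for the P\'olya--Eggenberger urn to show
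that the martingale limit solves the equations. A contraction argument
then gives uniqueness. For the normal laws the shortest route we know
is the martingale central limit theorem, as in \cite{Go,CGS,Be}. For
convergence in the Zolotarev metric $\zeta_3$ it has to be
supplemented by moment bounds.

Here we only ever examine one draw. In the non-normal and periodic
regimes we start from the solution of the fixed-point equations and
observe that its law is \emph{exactly} that of a weighted sum over the
balls in the urn, at every time $n$ (Lemma \ref{inv}). Up to a common
factor this is a sum of conditionally independent terms, so computing
its variance finishes the proof. The fact about Dirichlet
distributions behind this identity is due to Bertoin and Goldschmidt
\cite[Proposition 1]{BG}; we include its short proof. In the normal
regime we use Lindeberg's replacement idea \cite{Li}. The dependence
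between draws costs a single covariance, which is bounded by the
Cauchy--Schwarz inequality.

All five limit theorems of \cite{KN} are covered, including existence
and uniqueness of the limits. In the numbering of the arXiv version,
Theorems 6.1 and 6.4 there are contained in our Theorem \ref{large},
Theorems 6.2 and 6.6 in Theorem \ref{small}, and Theorem 6.10 is
Theorem \ref{cyc}. The proofs also give rates and the boundary case
$\lambda=1/2$. Rates for two-color urns were obtained earlier, by the
contraction method, by Kuntschik and Neininger \cite{KuN}, and we
claim no priority for them.

Section \ref{securn} sets up the urn and its limit equations, and
section \ref{secmet} the metrics. Section \ref{secfix} contains the
invariance and the coupling. The limit theorems are stated and proved
in section \ref{secconv}. In section \ref{secrem} we relate the
arguments to earlier ones.\\

\noindent
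{\bf Notation.} We write ${\cal L}(X)$ for the law of $X$, $\eqd$ for
equality in law, $\|X\|_2:=\E[|X|^2]^{1/2}$, and $\mathrm{i}$ for the
imaginary unit. Constants in $\bo$-terms depend only on the urn and on
quantities fixed in advance.

\section{The urn and its limit equations}\label{securn}

{\bf The urn.} Fix colors $1,\ldots,m$ and an integer $K\ge2$, and set
$S:=K-1$. For each color $j$ we are given a possibly random list
$C_j=(C_{j1},\ldots,C_{jK})$ of colors. In each step a uniformly chosen
ball is removed. If it has color $j$, then $K$ balls are added whose
colors form an independent copy of $C_j$. (A ball that is put back
counts as one of these $K$.) We start with one ball, so after $n$
steps there are $T_n:=nS+1$ balls. Their colors are denoted by
$x_1,\ldots,x_{T_n}$.

Suppose that $v:\{1,\ldots,m\}\to\C$ and $\omega\in\C$ satisfy the
eigenvalue equation
\begin{align}\label{eig}
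\E\Big[\sum_{r=1}^K v(C_{jr})\Big]=(1+S\omega)\,v(j),\qquad j=1,\ldots,m.
\end{align}
We put $\lambda:=\Re(\omega)$ and study
\[
Z_n:=\sum_{i=1}^{T_n}v(x_i).
\]

\noindent
{\bf Dirichlet vectors.} We use the standard construction. Let
$G_1,\ldots,G_t$ be independent gamma variables with shapes
$\alpha_1,\ldots,\alpha_t$, scale $1$ and sum $G$. Then $G$ is gamma
with shape $\sum\alpha_i$ and is independent of
$(G_1/G,\ldots,G_t/G)$. This vector has the Dirichlet law, with density
proportional to $\prod y_i^{\alpha_i-1}$ on the simplex. When all
$\alpha_i$ equal $1/S$ we call this law $\Dir_t$. In that case, for
$\lambda>0$,
\begin{align}\label{defg}
\E[G_i^\omega]=\frac1g,\qquad\mbox{where }
g:=\frac{\Gamma(1/S)}{\Gamma(1/S+\omega)}.
\end{align}
The components $D_r$ of a $\Dir_K$ vector are $\mathrm{beta}(1/S,1)$
distributed. Hence $\E[D_r^z]=1/(1+Sz)$ for $\Re(z)>0$.\\

\noindent
{\bf System of limit equations.} For $1/2<\lambda\le1$ we consider
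\begin{align}\label{sys}
W_j\eqd\sum_{r=1}^K D_r^\omega\,W^{(r)}_{C_{jr}},\qquad
\E[W_j]=g\,v(j),\qquad \|W_j\|_2<\infty,\qquad j=1,\ldots,m.
\end{align}
Here $D=(D_1,\ldots,D_K)$ has law $\Dir_K$. Throughout,
$W_k^{(1)},W_k^{(2)},\ldots$ denote copies of $W_k$, independent of
each other, of the copies for other colors, and of everything else.
The vectors $D$ and $C_j$ are independent as well.

\section{Metrics}\label{secmet}

{\bf Minimal $L_2$-metric.} For square integrable real or complex
$X,Y$, let $\ell_2(X,Y)$ be the infimum of $\|X'-Y'\|_2$ over all
couplings $X'\eqd X$, $Y'\eqd Y$. The infimum is attained, and
$\ell_2$ is a complete metric on the laws with finite second moment
\cite[Theorems 4.1 and 6.18]{Vi}. We have $|\E[X]-\E[Y]|\le\ell_2(X,Y)$.
Centering both variables, or taking real parts, does not increase
$\ell_2$.\\

\noindent
{\bf Zolotarev metrics.} For real $X,Y$ and $s\in\{2,3\}$ let
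\[
\zeta_s(X,Y):=\sup_f\big|\E[f(X)]-\E[f(Y)]\big|,
\]
where $f$ ranges over the functions whose $(s-1)$-st derivative is
$1$-Lipschitz. Clearly $\zeta_s(cX,cY)=c^s\zeta_s(X,Y)$ for $c>0$.
Testing with multiples of $\cos(tx)$ and $\sin(tx)$ shows that
convergence in $\zeta_s$ implies convergence in distribution. If
$\E[X]=\E[Y]$, then
\begin{align}\label{zl}
\zeta_2(X,Y)\le(\|X\|_2+\|Y\|_2)\,\ell_2(X,Y).
\end{align}
Indeed, we may then assume $f'(0)=0$, so that
$|f(x)-f(y)|\le(|x|+|y|)|x-y|$, and apply the Cauchy--Schwarz
inequality.

\section{Fixed points and weighted urns}\label{secfix}
In this section we assume (\ref{eig}) with $1/2<\lambda\le1$. The
first statement makes the limit available, the second is the key
observation, and the third is the resulting limit theorem.

\begin{lem}\label{exist}
The system (\ref{sys}) has a unique solution
$({\cal L}(W_1),\ldots,{\cal L}(W_m))$. It is real if $\omega$ and $v$
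are real.
\end{lem}

\begin{lem}\label{inv}
Start the urn with one ball of color $j$. Let $n\ge0$, and let
$(D_1,\ldots,D_{T_n})$ have law $\Dir_{T_n}$ and be independent of the
urn. Then
\begin{align}\label{key}
V_n:=\sum_{i=1}^{T_n}D_i^\omega\,W^{(i)}_{x_i}\;\eqd\;W_j.
\end{align}
\end{lem}

\begin{thm}\label{main}
If the urn starts with one ball of color $j$, then
\[
\ell_2\big(Z_n,\;n^\omega W_j\big)=\bo(\sqrt n).
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{exist}]
This is R\"osler's argument \cite{Ro}, as used in \cite{KN,CMP}.
Consider the $m$-tuples of laws with finite second moments and means
$g\,v(j)$. They form a complete space under the maximum of the $\ell_2$
distances of the components. The right hand side of (\ref{sys}) maps
this space to itself, by (\ref{eig}) and
$\E[D_r^\omega]=1/(1+S\omega)$. Take two tuples at distance $\Delta$
and couple their components optimally, independently for each $r$.
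Given $D$ and $C_j$, the $K$ differences of corresponding summands are
independent and centered. So the squared distance of the images is at
most
\[
\sum_{r=1}^K\E[D_r^{2\lambda}]\,\Delta^2=\frac{1+S}{1+2\lambda S}\,\Delta^2.
\]
The factor is less than $1$, and Banach's fixed-point theorem applies.
For real $\omega$ and $v$ it also applies within the real laws.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inv}]
For $n=0$ there is nothing to prove. It therefore suffices to start
from a fixed list of colors $x_1,\ldots,x_t$ and to show that one step
does not change the law of the weighted sum. The order of the balls is
irrelevant by symmetry.

Suppose that ball $i$ is drawn, and give $\Dir_{t+S}$ weights to the
resulting balls. Let $\tilde D_i$ be the total weight of the $K$ new
balls, and let $\tilde D_l$, $l\ne i$, be the weights of the old ones.
By the gamma construction,
\begin{itemize}
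\item $\tilde D=(\tilde D_1,\ldots,\tilde D_t)$ is Dirichlet with
parameter $K/S=1+1/S$ in place $i$ and $1/S$ elsewhere;
\item the new balls have weights $\tilde D_iD_1',\ldots,\tilde D_iD_K'$,
where $D'$ has law $\Dir_K$ and is independent of $\tilde D$.
\end{itemize}
Thus the new balls contribute $\tilde D_i^\omega$ times a copy of the
right hand side of (\ref{sys}) for the color $x_i$. This copy has the
law of $W_{x_i}$, and it is independent of $\tilde D$ and of the marks
$W^{(l)}_{x_l}$ of the old balls. Hence, given $i$, the new sum is
distributed as
\[
\sum_{l=1}^t\tilde D_l^\omega\,W^{(l)}_{x_l}.
\]
Here only the law of $\tilde D$ depends on $i$. Its density with
respect to $\Dir_t$ is proportional to $y_i$, and therefore equals
$t\,y_i$. Since $i$ is uniform and $\frac1t\sum_{i=1}^t t\,y_i=1$,
averaging over $i$ gives back $\Dir_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
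In (\ref{key}) write $D_i=G_i/G$, with independent gamma variables
$G_i$ of shape $1/S$ and sum $G$. Then
\[
G^\omega V_n=\sum_{i=1}^{T_n}G_i^\omega\,W^{(i)}_{x_i}.
\]
Given the urn, the summands are independent and have bounded
variances. By (\ref{defg}) and (\ref{sys}) their means are $v(x_i)$.
Hence
\[
\|G^\omega V_n-Z_n\|_2=\bo(\sqrt n).
\]
It remains to replace $G$ by $n$. The variable $G$ is independent of
$V_n\eqd W_j$, and its mean and variance both equal $n+1/S$. Since
$0<\lambda\le1$, the ratio $|y^\omega-1|/|y-1|$ is bounded on
$(0,\infty)\setminus\{1\}$. Therefore
\[
\|G^\omega V_n-n^\omega V_n\|_2
=n^\lambda\,\|(G/n)^\omega-1\|_2\,\|W_j\|_2
=\bo\big(n^\lambda\|G/n-1\|_2\big)=\bo(\sqrt n).
\]
So $(Z_n,n^\omega V_n)$ is a coupling with the required error.
\end{proof}

\section{Convergence and examples}\label{secconv}

\subsection{Two-color urns with deterministic or random replacements}
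The colors are black ($\bl$) and white ($\wh$). We treat the two
replacement matrices of \cite{KN} together. Their rows correspond to
the color drawn and list the net numbers of black and white balls
added:
\[
\mbox{(D)}\quad\begin{bmatrix}a&b\\c&d\end{bmatrix},
\qquad\qquad
\mbox{(R)}\quad\begin{bmatrix}F_\alpha&1-F_\alpha\\1-F_\beta&F_\beta\end{bmatrix}.
\]
In (D) the entries are integers with $a,d\ge-1$, $b,c\ge1$ and
$a+b=c+d=S\ge1$. The list $C_\bl$ has $a+1$ black and $b$ white
entries, and $C_\wh$ has $c$ black and $d+1$ white entries. In (R) the
variables $F_\alpha,F_\beta$ are Bernoulli with parameters
$\alpha,\beta\in(0,1)$, and $S=1$. The first entry of $C_j$ is $j$, and
the second is the color of the ball added.

Let $B_n$ be the number of black balls after $n$ steps. Let $A_j$ be
the change in this number when color $j$ is drawn, so that
$(A_\bl,A_\wh)$ is the first column of the matrix. Define
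\[
(\lambda,p):=\Big(\frac{a-c}{a+b},\,\frac{c}{b+c}\Big)\ \mbox{ in (D)},
\qquad
(\lambda,p):=\Big(\alpha+\beta-1,\,\frac{1-\beta}{2-\alpha-\beta}\Big)\ \mbox{ in (R)},
\]
and $v(\bl):=1-p$, $v(\wh):=-p$. Then $\lambda<1$, $0<p<1$ and
$Z_n=B_n-pT_n$. Drawing color $j$ changes $Z_n$ by $A_j-Sp$, and in
both models
\begin{align}\label{drift}
\E[A_j]-Sp=S\lambda\,v(j),\qquad j\in\{\bl,\wh\}.
\end{align}
This is (\ref{eig}) with $\omega=\lambda$.\\

\noindent
{\bf The non-normal limit case.} Let $\lambda>1/2$ and
$d_j:=g\,v(j)$. With independence as in (\ref{sys}), the limit
equations of \cite{KN} for both models are
\begin{align}\label{knsys}
\Lambda_j\eqd\sum_{r=1}^K D_r^\lambda\,\Lambda^{(r)}_{C_{jr}}
+\Big(-d_j+\sum_{r=1}^K D_r^\lambda\,d_{C_{jr}}\Big),
\qquad j\in\{\bl,\wh\}.
\end{align}

\begin{thm}\label{large}
Consider (D) with $a-c>(a+b)/2$, or (R) with $\alpha+\beta>3/2$. Then
(\ref{knsys}) has a unique solution among pairs of centered laws on
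$\R$ with finite variance. If the urn starts with one ball of color
$j\in\{\bl,\wh\}$, then $X_n:=(B_n-\E[B_n])/n^\lambda$ satisfies
\[
\ell_2(X_n,\Lambda_j)=\bo(n^{1/2-\lambda}),\qquad
\zeta_2(X_n,\Lambda_j)=\bo(n^{1/2-\lambda}).
\]
In particular, $X_n$ converges in distribution to $\Lambda_j$.
\end{thm}

\begin{proof}
The substitution $W_j=\Lambda_j+d_j$ turns (\ref{knsys}) into
(\ref{sys}), so Lemma \ref{exist} gives the first claim. Since
$B_n-\E[B_n]=Z_n-\E[Z_n]$, the $\ell_2$ bound follows from Theorem
\ref{main} by centering and dividing by $n^\lambda$. In particular
$\|X_n\|_2$ is bounded, and (\ref{zl}) gives the $\zeta_2$ bound.
\end{proof}

\noindent
{\bf The normal limit case.} Let $\lambda\le1/2$. As in \cite{KN} we
exclude $a=c$ in (D), where $B_n$ is deterministic. If the current
fraction of black balls is $y$, the next change of their number has
variance
\[
h(y):=y\,\E[A_\bl^2]+(1-y)\,\E[A_\wh^2]
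-\big(y\,\E[A_\bl]+(1-y)\,\E[A_\wh]\big)^2.
\]
We have $h(p)=p(1-p)(a-c)^2$ in (D) and $h(p)=p(1-p)$ in (R), so
$h(p)>0$. Let $\sigma_n^2:=\Var(B_n)$, and let $N$ be standard normal.

\begin{thm}\label{small}
Consider (D) with $a-c\le(a+b)/2$ and $a\ne c$, or (R) with
$\alpha+\beta\le3/2$, started with one ball of either color. Then
$\sigma_n^2\sim h(p)\,n/(1-2\lambda)$ if $\lambda<1/2$, and
$\sigma_n^2\sim h(p)\,n\log n$ if $\lambda=1/2$. Moreover,
\[
\zeta_3\Big(\frac{B_n-\E[B_n]}{\sigma_n},\,N\Big)=
\begin{cases}
\bo(n^{-1/2}),&\lambda<1/3,\\
\bo(n^{-1/2}\log n),&\lambda=1/3,\\
\bo(n^{3\lambda-3/2}),&1/3<\lambda<1/2,\\
\bo((\log n)^{-3/2}),&\lambda=1/2.
\end{cases}
\]
In particular, $(B_n-\E[B_n])/\sigma_n$ converges in distribution to $N$.
\end{thm}

\begin{proof}
Put $P_n:=B_n/T_n$ and $\rho_n:=1+S\lambda/T_n$. By (\ref{drift}),
\[
Z_{n+1}=\rho_nZ_n+\varepsilon_n,
\]
where the $\varepsilon_n$ are uniformly bounded and, given the first
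$n$ steps, $\varepsilon_n$ has mean $0$ and variance $h(P_n)$. The
centered variables $Y_n:=Z_n-\E[Z_n]=B_n-\E[B_n]$ obey the same
recursion. With $\tau_n^2:=\E[h(P_n)]$ we obtain
\begin{align}\label{var}
\sigma_{n+1}^2=\rho_n^2\sigma_n^2+\tau_n^2.
\end{align}

{\em The variance.} Fix $n_0\ge1$ such that $\rho_n>0$ for $n\ge n_0$,
and set $\gamma_n:=\prod_{n_0\le k<n}\rho_k$. Since
$\rho_k=1+\lambda/k+\bo(k^{-2})$, the ratio $\gamma_n/n^\lambda$ has a
positive finite limit. Thus $\E[Z_n]=\bo(n^\lambda)$, and (\ref{var})
gives
\[
\sigma_n^2=\gamma_n^2\Big(\sigma_{n_0}^2
+\sum_{k=n_0}^{n-1}\frac{\tau_k^2}{\gamma_{k+1}^2}\Big).
\]
As the $\tau_k$ are bounded, $\sigma_n^2=\bo(n\log n)$. Hence
$P_n-p=Z_n/T_n\to0$ in $L_2$, and so $\tau_n^2\to h(p)$. The last
display now yields $\sigma_n^2\sim h(p)\,n^{2\lambda}\sum_{k\le n}k^{-2\lambda}$,
which is the first claim.

{\em One draw.} Let $\delta_n:=\zeta_3(Y_n,\sigma_nN)$, so
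$\delta_0=0$. Take $N,N'$ standard normal and independent of each
other and of the urn, and let $f''$ be $1$-Lipschitz. We pass from
$Y_{n+1}$ to $\sigma_{n+1}N$ in two moves, the final equality being
(\ref{var}):
\[
Y_{n+1}=\rho_nY_n+\varepsilon_n
\;\leadsto\;\rho_nY_n+\tau_nN'
\;\leadsto\;\rho_n\sigma_nN+\tau_nN'\eqd\sigma_{n+1}N.
\]
The second move changes the expectation of $f$ by at most
$|\rho_n|^3\delta_n$, because $y\mapsto\E[f(\rho_ny+\tau_nN')]$ has a
$|\rho_n|^3$-Lipschitz second derivative.

For the first move, expand $f$ to second order at $\rho_nY_n$. The
constant terms cancel and the linear terms have mean $0$. The
remainders contribute at most
$(\E[|\varepsilon_n|^3]+\tau_n^3\E[|N'|^3])/6$, which is bounded. The
expectations of the quadratic terms differ by
\[
\tfrac12\,\E\big[f''(\rho_nY_n)\,(h(P_n)-\tau_n^2)\big]
=\tfrac12\,\Cov\big(f''(\rho_nY_n),\,h(P_n)\big).
\]
Both arguments of the covariance are Lipschitz functions of $Y_n$, with
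constants $|\rho_n|$ and $L/T_n$, where $L:=\max_{[0,1]}|h'|$. Their
standard deviations are therefore at most $|\rho_n|\sigma_n$ and
$L\sigma_n/T_n$. By the Cauchy--Schwarz inequality we arrive at
\begin{align}\label{step}
\delta_{n+1}\le|\rho_n|^3\delta_n+\bo\big(1+\sigma_n^2/T_n\big),
\end{align}
which also shows that every $\delta_n$ is finite.

{\em Summation.} Dividing (\ref{step}) by $\gamma_{n+1}^3$ and summing
from $n_0$ on gives
\[
\delta_n=\bo\Big(n^{3\lambda}\sum_{k=1}^n k^{-3\lambda}\big(1+\sigma_k^2/k\big)\Big).
\]
In the four cases of the theorem this is $\bo(n)$, $\bo(n\log n)$,
$\bo(n^{3\lambda})$ and $\bo(n^{3/2})$, respectively. The distance to
be bounded is $\delta_n/\sigma_n^3$.
\end{proof}

\noindent
{\bf Remark.} For (D) the variance constant is that of \cite{BP}. For
(R) and $\lambda<1/2$ it is
$(1-\alpha)(1-\beta)/((1-\lambda)^2(1-2\lambda))$. The constant printed
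in Lemma 6.5 of the arXiv version of \cite{KN} has an additional term.
This does not affect the statement of the limit theorem there, which
normalizes by the exact standard deviation.

\subsection{Cyclic urns}
Now $K=2$ and $C_j=(j,j+1)$, with colors taken modulo $m$. Let
$R_n^{[j]}$ be the number of balls of color $1$ after $n$ steps when
the urn starts with one ball of color $j$. Let
$\omega:=e^{2\pi\mathrm{i}/m}=\lambda+\mathrm{i}\mu$. For $m\ge7$ we
have $1/2<\lambda<1$.

\begin{thm}\label{cyc}
Let $m\ge7$. There is a unique law ${\cal L}(\Lambda)$ on $\C$ with
finite second moment and mean $2/(m\Gamma(1+\omega))$ such that
\begin{align}\label{cyceq}
\Lambda\eqd U^\omega\Lambda+\omega(1-U)^\omega\Lambda',
\end{align}
where $U$ is uniform on $[0,1]$, $\Lambda'\eqd\Lambda$, and
$U,\Lambda,\Lambda'$ are independent. For $j=1,\ldots,m$, as
$n\to\infty$,
\[
\ell_2\bigg(\frac{R_n^{[j]}-n/m}{n^\lambda},\;
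\Re\Big(e^{\mathrm{i}(\mu\log n+2\pi(j-1)/m)}\Lambda\Big)\bigg)\to0.
\]
\end{thm}

\begin{proof}
Equation (\ref{eig}) holds with $v(j)=\omega^{j-1}$. Here
$g=1/\Gamma(1+\omega)$, and (\ref{sys}) reads
$W_j\eqd U^\omega W_j^{(1)}+(1-U)^\omega W_{j+1}^{(2)}$. If $(W_j)_j$
is the solution, then so is $(\omega^{-1}W_{j+1})_j$. By uniqueness
$W_j\eqd\omega^{j-1}W_1$, so $\Lambda:=\frac2mW_1$ solves
(\ref{cyceq}) with the stated mean. Conversely, any such solution
$\Lambda$ yields the solution $(\frac m2\omega^{j-1}\Lambda)_j$ of
(\ref{sys}). Hence it is unique.

Let $Z_{n,k}:=\sum_{i=1}^{n+1}\omega^{k(x_i-1)}$, so that $Z_{n,0}=n+1$,
$Z_{n,1}=Z_n$ and $Z_{n,m-1}=\overline{Z_n}$. Summing over
$k=0,\ldots,m-1$ gives
\[
R_n^{[j]}-\frac nm=\frac2m\,\Re(Z_n)+\frac1m+\frac1m\sum_{k=2}^{m-2}Z_{n,k}.
\]
By Theorem \ref{main}, the first term on the right is within
$\ell_2$-distance $\bo(\sqrt n)$ of
$n^\lambda\,\Re(n^{\mathrm{i}\mu}\omega^{j-1}\Lambda)$. It remains to
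show $\|Z_{n,k}\|_2=o(n^\lambda)$ for $2\le k\le m-2$.

The increment $Z_{n+1,k}-Z_{n,k}$ has modulus $1$ and conditional mean
$\omega^kZ_{n,k}/(n+1)$, so
\[
\E[|Z_{n+1,k}|^2]=\Big(1+\frac{2\cos(2\pi k/m)}{n+1}\Big)\E[|Z_{n,k}|^2]+1.
\]
Choose $\theta$ with $\max\{1/2,\cos(4\pi/m)\}<\theta<\lambda$. Then
$u_n:=\E[|Z_{n,k}|^2]+(n+1)/(2\theta-1)$ satisfies
$u_{n+1}\le(1+2\theta/(n+1))\,u_n$. Hence
$u_n=\bo(n^{2\theta})=o(n^{2\lambda})$.
\end{proof}

\section{Remarks on earlier proofs}\label{secrem}
For the non-normal and periodic laws, both \cite{KN} and \cite{CMP}
contain the contraction estimate of Lemma \ref{exist}. The
simplification lies in the passage from the fixed point to the urn. In
\cite{KN} this needs the associated tree, the limit law of its subtree
sizes, expansions of the means, accompanying sequences and a recursive
inequality for the distances. In \cite{CMP} it needs the tree, the
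same limit law, and martingale convergence. Here it consists of Lemma
\ref{inv} and a variance computation. The martingale route also gives
almost sure convergence, which is not part of the theorems of
\cite{KN} and is not proved here.

The ingredients have precedents. Besides \cite{BG}, the decomposition
of the martingale limit over the balls of an arbitrary initial
composition in \cite[Section 3.1]{CMP} is closely related to
(\ref{key}). Multiplication by $G^\omega$ is the connection between
discrete and continuous time limits used in \cite{CPS,CMP}. Our
contribution is to derive (\ref{key}) from the fixed-point equations
alone and to deduce convergence from it. The Fourier decomposition of
the cyclic urn is standard, see for example \cite{MN}.

For the normal laws, the linear recursion for $Z_n$ and its use for
the variance are classical, see \cite{Ja16}. Lindeberg's method in
Zolotarev metrics has been developed for general martingales by
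Dedecker, Merlev\`ede and Rio \cite{DMR}, and rates for the related
elephant random walk are given in \cite{DFHM}. For urns no general
theorem is needed. The conditional variance is a
$\bo(1/n)$-Lipschitz function of the current state, and this gives
(\ref{step}) directly.

\end{document}
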